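\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\del}{\partial}
\newcommand{\Ay}[2]{{#1}\langle{#2}\rangle}
\newcommand{\gdeg}[1]{\mathscr{G}(#1)}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cls}{\operatorname{cls}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Ext algebras by a socle argument]{Ext algebras of quotients of skew polynomial rings by a socle argument}
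\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferraro and Moore proved that the Ext algebra of a quotient of a skew polynomial ring by homogeneous normal elements is the universal enveloping algebra of its homotopy color Lie algebra. They deduced a presentation of this algebra when the elements form a regular sequence. We give a short, self-contained proof of both results in every characteristic. It rests on one observation: in the fiber of an acyclic closure, every nonzero graded subspace that is stable under the chain derivations contains $1$. Applied to one subspace, this shows that the acyclic closure is minimal. Applied to another, it shows that the derivations generate the Ext algebra. A dimension count does the rest.
\end{abstract}

\maketitle

\section*{Introduction}

Tate \cite{Tate} resolved the residue field of a commutative local ring by adjoining exterior and divided power variables. Gulliksen \cite{Gul} and Schoeller \cite{Scho} showed that the most economical resolution of this kind, the acyclic closure, is minimal. By work of Milnor and Moore \cite{MM}, Andr\'e \cite{An} and Sj\"odin \cite{Sjo,Sjo2}, the Ext algebra is the enveloping algebra of a graded Lie algebra, which can be described by derivations of the acyclic closure. The standard account is Avramov's \cite[\S\S 6, 10]{IFR}; see also \cite{CL}.

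Ferraro and Moore \cite{FM} extended this theory to a quotient $R$ of a skew polynomial ring over a field $\kk$ by homogeneous normal elements. They defined the homotopy color Lie algebra $\pi(R)$ and proved that $U\pi(R)\cong\Ext_R(\kk,\kk)$, together with a Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 8.3]{FM}. For skew complete intersections they obtained a presentation of the Ext algebra \cite[Theorem 10.7]{FM}. It extends one of Bergh and Oppermann \cite{BO} and answers a question of Kirkman, Kuzmanovich and Zhang \cite{KKZ2} for these rings.

The proof in \cite{FM} follows \cite{IFR}. It develops semi-free DG modules, modules of differentials and complexes of indecomposables in order to produce derivations. It then orders monomials lexicographically and shows that composites of derivations act on them triangularly. Complete intersections require, in addition, a spectral sequence and a computation of Koszul homology. One could instead twist by a cocycle, as Scheunert \cite{Scheu} does for Lie algebras, but that would only transfer the work to the commutative theorem. Our purpose is to give a direct proof that uses none of these tools.

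Section \ref{sec:background} fixes a sign rule that absorbs the skew commutation scalars, as in \cite{Scheu,FM,FMP}. In Section \ref{sec:closure} we attach a chain derivation $\theta_i$ to each variable $y_i$ of an acyclic closure $X$, by a single recursion. The idea of using such derivations is Gulliksen's \cite{Gul}.

Section \ref{sec:ext} contains the main argument. The $\theta_i$ act on $\Gamma=X\otimes_R\kk$, and we observe in Lemma \ref{lem:socle} that a stable graded subspace of $\Gamma$ that does not contain $1$ is zero. The boundaries of $\Gamma$ form such a subspace, so $X$ is minimal. The elements annihilated by the image of $U\pi(R)$ in $\Ext_R(\kk,\kk)=\Gamma^*$ form another, so $U\pi(R)$ maps onto the Ext algebra. Counting monomials then gives injectivity and the Poincar\'e--Birkhoff--Witt theorem at once. This lemma replaces the triangularity statements \cite[Lemma 6.3.3]{IFR} and \cite[Lemma 5.7]{FM}. It resembles the familiar characterization of Nichols algebras by skew derivations \cite{AS}.

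In Section \ref{sec:ci} we treat skew complete intersections. Exactness of Tate's complex is proved by a short induction, and the relations are read off from the explicit derivations of Sj\"odin \cite{Sjo}. We also record a scalar that is missing from the relations as printed in \cite{FM}; see Remark \ref{rem:scalar}.

No result of \cite{FM} or of the commutative theory is assumed. We use only elementary homological algebra and the fact that skew polynomial rings are noetherian domains. The argument applies to every acyclic closure, so the uniqueness theorem \cite[Theorem 6.6]{FM} is neither needed nor reproved.

\section{Background}\label{sec:background}

Let $\kk$ be a field and let $Q=\kk_\q[x_1,\dots,x_n]$ be the skew polynomial ring with relations $x_ix_j=q_{i,j}x_jx_i$, where $q_{i,i}=1$ and $q_{i,j}q_{j,i}=1$. Each $x_i$ has a positive \emph{internal degree}. For $\alpha,\beta\in\bbZ^n$ put $\chi(\alpha,\beta)=\prod_{i,j}q_{i,j}^{\alpha_i\beta_j}$, so that $x^\alpha x^\beta=\chi(\alpha,\beta)x^\beta x^\alpha$ for monomials. The pairing $\chi$ descends to the group
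\[
G=\bbZ^n/\{\alpha\mid\chi(\alpha,-)=1\}.
\]
We grade $Q$ by $G$, and call the class of $\alpha$ the \emph{color} of $x^\alpha$. The following fact appears in \cite[Lemma 3.5]{FM}, which extends \cite[Lemma 3.5]{KKZ1}.

\begin{lemma}\label{lem:normal}
If $f\in Q$ is normal and homogeneous for the internal degree, then all monomials of $f$ have the same color.
\end{lemma}

\begin{proof}
Assume $f\neq0$ and write $fx_j=gf$, with $g$ of the same internal degree as $x_j$. Since $Q$ is a $\bbZ^n$-graded domain, the least exponent of $x_j$ is additive on products. Hence $x_j$ divides $g$, and so $g=b_jx_j$ with $b_j\in\kk$. Comparing coefficients gives $x^\alpha x_j=b_jx_jx^\alpha$ for every monomial $x^\alpha$ of $f$ and every $j$. Thus $\chi(\alpha,-)$ is the same for all these monomials.
\end{proof}

Throughout, $R$ is a quotient of $Q$ by such elements of positive degree, and $\m$ is its augmentation ideal. By the lemma, $R$ inherits the grading by colors.

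Our vector spaces carry a homological degree $|a|$, an internal degree and a color $\gdeg{a}$. The words \emph{homogeneous}, \emph{graded} and \emph{degree}, when unqualified, refer to all three; \emph{even} and \emph{odd} refer to $|a|$. The rings $Q$ and $R$ lie in homological degree zero. The degree of a homogeneous map is the amount by which it shifts degrees. For homogeneous elements or maps set
\[
s(a,b)=(-1)^{|a||b|}\chi(\gdeg{a},\gdeg{b}).
\]
This scalar is multiplicative in the degree of each argument, and
\[
s(a,b)s(b,a)=1,\qquad s(a,a)=(-1)^{|a|}.
\]

A graded algebra is \emph{color commutative} if $ab=s(a,b)ba$ for homogeneous $a,b$, and $a^2=0$ when $a$ is also odd. The ring $R$ is an example. Tensor products of algebras are multiplied by the rule
\[
(a\otimes b)(a'\otimes b')=s(b,a')\,aa'\otimes bb'.
\]
They preserve color commutativity. For the condition on squares, note that an odd homogeneous element is a sum of pure tensors that anticommute and square to zero.

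\begin{definition}
In a graded associative algebra, put $[a,b]=ab-s(a,b)ba$, and put $a^{[2]}=a^2$ for odd homogeneous $a$. A graded subspace $L$ closed under these operations is a graded color Lie algebra; we need no other kind. Its \emph{universal enveloping algebra} $UL$ is the tensor algebra of $L$ modulo the relations
\[
a\otimes b-s(a,b)\,b\otimes a=[a,b],\qquad z\otimes z=z^{[2]},
\]
for homogeneous $a,b,z\in L$ with $z$ odd. Given a homogeneous basis $\xi_1,\xi_2,\dots$ of $L$, a \emph{normal monomial} is a product $\xi_r^{m_r}\cdots\xi_1^{m_1}$ with $m_i\le1$ whenever $\xi_i$ is odd.
\end{definition}

\begin{remark}\label{rem:span}
The normal monomials span $UL$, by induction on word length. Indeed, modulo shorter words, two adjacent letters may be exchanged at the cost of a scalar, and the square of an odd letter vanishes.
\end{remark}

\section{Acyclic closures and their derivations}\label{sec:closure}

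\begin{construction}\label{con:RY}
Let $Y=\{y_1,y_2,\dots\}$ be a set of homogeneous variables with $1\le|y_1|\le|y_2|\le\cdots$, finitely many in each homological degree. For odd $y$, let $\Ay{\kk}{y}$ be the exterior algebra with basis $y^{(0)}=1$, $y^{(1)}=y$. For even $y$, let it be the divided power algebra with basis $\{y^{(m)}\}_{m\ge0}$ and product $y^{(l)}y^{(m)}=\binom{l+m}{l}y^{(l+m)}$. We read $y^{(m)}$ as $0$ for $m<0$. Set
\[
\Ay{\kk}{Y}=\bigotimes_i\Ay{\kk}{y_i},\qquad X=\Ay{R}{Y}=\Ay{\kk}{Y}\otimes R.
\]
Then $X$ is color commutative, and it is a free right $R$-module on the monomials $y_1^{(m_1)}\cdots y_r^{(m_r)}$. Let $\epsilon\colon X\to\kk$ be the algebra map that kills $\m$ and all monomials other than $1$, and put $J=\ker\epsilon$.
\end{construction}

\begin{definition}
A homogeneous $\kk$-linear map $\theta\colon X\to X$ is a \emph{derivation} if
\[
\theta(R)=0,\qquad\theta(ab)=\theta(a)b+s(\theta,a)\,a\theta(b),\qquad\theta(y^{(m)})=\theta(y)y^{(m-1)}
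\]
for all homogeneous $a,b\in X$ and all even $y\in Y$. We write $\Der_R(X,X)$ for the span of the derivations.
\end{definition}

Derivations are right $R$-linear and are determined by their values on $Y$. The map $y_i^{(m)}\mapsto y_i^{(m-1)}$ satisfies the Leibniz rule on $\Ay{\kk}{y_i}$, by Pascal's identity when $y_i$ is even and because $s(y_i,y_i)=-1$ when it is odd. Through the sign rule it extends to a derivation $D_i$ of $X$ with $D_i(y_j)=\delta_{ij}$. By color commutativity, $\sum_iu_iD_i$ is a derivation whenever the $u_i\in X$ are homogeneous and the terms have a common degree. So the values of a derivation on $Y$ may be prescribed freely, subject to degree, and $\theta=\sum_i\theta(y_i)D_i$.

\begin{lemma}\label{lem:bracket}
If $\theta$ and $\eta$ are derivations, so is $[\theta,\eta]$. If $\theta$ is odd, then $\theta^2$ is a derivation.
\end{lemma}

\begin{proof}
The composite $\theta\eta$ kills $R$. It satisfies the other two conditions up to the respective error terms
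\begin{align*}
C(\theta,\eta)&=s(\theta,\eta)s(\theta,a)\,\eta(a)\theta(b)+s(\eta,a)\,\theta(a)\eta(b),\\
E(\theta,\eta)&=s(\theta,\eta)s(\theta,y)\,\eta(y)\theta(y)y^{(m-2)}=s(\eta,y)\,\theta(y)\eta(y)y^{(m-2)}.
\end{align*}
Since $C(\theta,\eta)=s(\theta,\eta)C(\eta,\theta)$ and $E(\theta,\eta)=s(\theta,\eta)E(\eta,\theta)$, the errors cancel in $[\theta,\eta]$. For odd $\theta$, we have $C(\theta,\theta)=0$ because $s(\theta,\theta)=-1$, and $E(\theta,\theta)=0$ because $\theta(y)$ is odd.
\end{proof}

A \emph{differential} on $X$ is a derivation $\del$ with $\del^2=0$ that has homological degree $-1$ and preserves internal degrees and colors. By the lemma it suffices to check $\del^2=0$ on $Y$. Note that $\del y_j$ involves only variables that precede $y_j$.

\begin{definition}\label{def:closure}
We call $(X,\del)$ a \emph{Tate resolution} if $\epsilon$ is a quasi-isomorphism, so that $J$ is an exact subcomplex. Put $N_0=\m$ and $N_d=\HH_d(\Ay{R}{Y_{\le d}})$ for $d\ge1$, where $Y_{\le d}$ consists of the variables with $|y|\le d$. A Tate resolution is an \emph{acyclic closure} if, for every $d\ge0$, the classes of the $\del y$ with $|y|=d+1$ minimally generate the $R$-module $N_d$.
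\end{definition}

Acyclic closures exist: for $d=0,1,\dots$ in turn, choose homogeneous cycles representing minimal generators of $N_d$, and adjoin variables with these as boundaries. Finitely many are needed at each step because $R$ is noetherian.

\begin{lemma}\label{lem:criterion}
A Tate resolution is an acyclic closure if and only if $\epsilon D_i\del=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $F$ be the free right $R$-module on the variables with $|y|=d+1$. Then $X_{d+1}=F\oplus\Ay{R}{Y_{\le d}}_{d+1}$ and $X_d=\Ay{R}{Y_{\le d}}_d$. Since $J$ is exact, $v\mapsto\cls(\del v)$ maps $F$ onto $N_d$. Its kernel consists of the $F$-components of the cycles in $X_{d+1}$, and these cycles are exactly the boundaries. The generators are minimal precisely when this kernel lies in $F\m$. Finally, $\epsilon D_i(u)$ is the residue modulo $\m$ of the coefficient of $y_i$ in $u$.
\end{proof}

From here until the end of Section \ref{sec:ext}, $X$ is an arbitrary acyclic closure. By Lemma \ref{lem:bracket}, $\Der_R(X,X)$ is a complex with differential $[\del,-]$. Its homogeneous cycles, the \emph{chain derivations}, are those with $\del\theta=(-1)^{|\theta|}\theta\del$. They are closed under brackets and odd squares. Following \cite{FM}, we set
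\[
\pi(R)=\HH(\Der_R(X,X)).
\]

\begin{lemma}\label{lem:solve}
If $\eta$ is a chain derivation with $\epsilon\eta(y_i)=0$ for all $i$, then $\eta=[\del,\sigma]$ for a derivation $\sigma$ with $\epsilon\sigma=0$.
\end{lemma}

\begin{proof}
We construct $\sigma=\sum_iu_iD_i$, with $u_i\in J$, one term at a time. Suppose that the chain derivation $\rho=\eta-[\del,\sum_{i<j}u_iD_i]$ kills $y_1,\dots,y_{j-1}$. Then it kills $\del y_j$, so $\rho(y_j)$ is a cycle. This cycle lies in the exact complex $J$, hence equals $\del u_j$ for a homogeneous $u_j\in J$. For $i\le j$ we have $[\del,u_jD_j](y_i)=\delta_{ij}\,\del u_j$. Thus $\rho-[\del,u_jD_j]$ kills $y_1,\dots,y_j$, and the recursion continues.
\end{proof}

\begin{proposition}\label{prop:dual}
There are chain derivations $\theta_i$, with $\theta_i$ of the same degree as $D_i$, such that $\epsilon\theta_i(y_j)=\delta_{ij}$ for all $i,j$. For any such family and any chain derivation $\eta$,
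\begin{equation}\label{eq:expand}
\cls(\eta)=\sum_i\epsilon\eta(y_i)\,\cls(\theta_i)\quad\text{in }\pi(R).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:criterion} we have $\epsilon[\del,D_i]=0$. Lemma \ref{lem:solve} gives $[\del,D_i]=[\del,\sigma_i]$ with $\epsilon\sigma_i=0$, and we take $\theta_i=D_i-\sigma_i$. The sum in \eqref{eq:expand} is finite, since only those $\theta_i$ of the same degree as $\eta$ occur. To obtain the formula, apply Lemma \ref{lem:solve} to $\eta-\sum_i\epsilon\eta(y_i)\theta_i$.
\end{proof}

\section{The Ext algebra}\label{sec:ext}

Fix derivations $\theta_i$ as in Proposition \ref{prop:dual}. Being right $R$-linear, all derivations of $X$ act on
\[
\Gamma=X/X\m=\Ay{\kk}{Y}.
\]
This space is finite dimensional in each homological degree, and $\Gamma_0=\kk$.

\begin{lemma}\label{lem:socle}
A graded subspace $V\subseteq\Gamma$ that is stable under every $\theta_i$ and does not contain $1$ is zero.
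\end{lemma}

\begin{proof}
Otherwise, choose a nonzero homogeneous $u\in V$ with $|u|$ least. The $\theta_i$ lower homological degree, so they all kill $u$. As $u$ is not a scalar, there is a last variable $y_i$ occurring in it. For $j\le i$ we have $|\theta_i(y_j)|\le0$, so the image of $\theta_i(y_j)$ in $\Gamma$ is the scalar $\epsilon\theta_i(y_j)=\delta_{ij}$. Hence $D_i(u)=\theta_i(u)=0$. But $D_i$ sends distinct monomials involving $y_i$ to nonzero multiples of distinct monomials, and it kills the other monomials. So $D_i(u)\neq0$, a contradiction.
\end{proof}

As in \cite{FM}, we form $\Ext_R(\kk,\kk)$ with right modules; left modules give the opposite algebra. Thus $\Ext_R(\kk,\kk)$ is the homology of the DG algebra $\End_R(X)$ spanned by the homogeneous right $R$-linear maps, with differential $[\del,-]$ and product given by composition. By the comparison theorem for projective resolutions, $\varphi\mapsto\epsilon\varphi$ is a quasi-isomorphism $\End_R(X)\to\Hom_R(X,\kk)=\Gamma^*$, where $\Gamma^*$ is the graded dual. The inclusion $\Der_R(X,X)\subseteq\End_R(X)$ induces a map
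\[
\iota\colon\pi(R)\to\Ext_R(\kk,\kk).
\]

\begin{theorem}\label{thm:main}
Let $R$ be a quotient of a skew polynomial ring by homogeneous normal elements, and let $X=\Ay{R}{Y}$ be an acyclic closure of $\kk$ over $R$.
\begin{enumerate}
\item The resolution $X$ is minimal.
\item The classes $\cls(\theta_i)$ form a basis of $\pi(R)$, and $\iota$ is injective. Brackets and odd squares of chain derivations make $\pi(R)$ a graded color Lie algebra, and $\iota$ preserves these operations.
\item The extension $\iota'\colon U\pi(R)\to\Ext_R(\kk,\kk)$ of $\iota$ is an isomorphism of graded algebras. The normal monomials on any homogeneous basis of $\pi(R)$ form a basis of $U\pi(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The subspace $\del\Gamma$ is stable under the $\theta_i$, since they commute with $\del$ up to sign. It does not contain $1$, since $\epsilon\del=0$. Lemma \ref{lem:socle} gives $\del\Gamma=0$, that is, $\del X\subseteq X\m$. Consequently $\cls(\varphi)\mapsto\epsilon\varphi$ identifies $\Ext_R(\kk,\kk)$ with $\Gamma^*$.

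(2) The classes $\cls(\theta_i)$ span $\pi(R)$ by \eqref{eq:expand}. Their images $\epsilon\theta_i\in\Gamma^*$ are linearly independent, because $\epsilon\theta_i(y_j)=\delta_{ij}$. So they form a basis and $\iota$ is injective. By Lemma \ref{lem:bracket}, the image of $\iota$ is closed under the brackets and odd squares of the Ext algebra. These operations are therefore well defined on $\pi(R)$ and inherit all the Lie identities.

(3) The image of $\iota'$ in $\Gamma^*$ is spanned by the functionals $\epsilon\varphi$, where $\varphi$ runs over all composites of the $\theta_i$, including the identity. Their common kernel is graded, is stable under the $\theta_i$, and does not contain $1$. By Lemma \ref{lem:socle} it is zero, so $\iota'$ is surjective.

By (2), a homogeneous basis of $\pi(R)$ has as many elements of cohomological degree $d$ as $Y$ has variables of homological degree $d$. Hence the number of normal monomials of cohomological degree $d$ is $\dim_\kk\Gamma_d$. These monomials span $(U\pi(R))^d$ by Remark \ref{rem:span}, and this space maps onto $(\Gamma_d)^*$. It follows that they are a basis and that the map is bijective.
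\end{proof}

\begin{corollary}\label{cor:hopf}
The algebra $\Ext_R(\kk,\kk)$ is a graded color Hopf algebra in which the elements of $\pi(R)$ are primitive.
\end{corollary}

\begin{proof}
Put $U=U\pi(R)$. The map $a\mapsto a\otimes1+1\otimes a$ from $\pi(R)$ to $U\otimes U$ preserves brackets and odd squares. So does the map $a\mapsto-a$ to the algebra $U$ with the product $a\cdot b=s(a,b)ba$. They extend to a coproduct and an antipode on $U$, with counit the projection onto $U^0=\kk$. The Hopf identities need only be checked on $\pi(R)$, where they are immediate.
\end{proof}

\section{Skew complete intersections}\label{sec:ci}

We now assume that $R=Q/(f_1,\dots,f_c)$ is a \emph{skew complete intersection}, meaning that $f_1,\dots,f_c$ is a regular sequence of homogeneous normal elements. As in \cite{FM}, we take the $f_j$ in $(x_1,\dots,x_n)^2$; see Remark \ref{rem:linear}. Write
\begin{equation}\label{eq:f}
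f_j=\sum_{1\le h\le i\le n}x_ix_h\,a_{h,i,j},
\end{equation}
with each summand homogeneous of the same degree as $f_j$. Let $\alpha_{h,i,j}\in\kk$ be the constant term of $a_{h,i,j}$, which is the coefficient of $x_ix_h$ in $f_j$. We use the same letters for elements of $Q$ and for their images in quotients.

Take variables $y_1,\dots,y_n$ of homological degree $1$ and $y_{n+1},\dots,y_{n+c}$ of homological degree $2$, with
\[
\del y_i=x_i\quad(i\le n),\qquad\del y_{n+j}=z_j:=\sum_{h\le i}y_ix_h\,a_{h,i,j}.
\]
In $\Ay{Q}{y_1,\dots,y_n}$ we have $\del z_j=f_j$. Hence $\del$ is a differential on
\[
T_j=\Ay{\bigl(Q/(f_1,\dots,f_j)\bigr)}{y_1,\dots,y_{n+j}}\qquad(0\le j\le c).
\]
The commutative case of the next result is due to Tate \cite{Tate}.

\begin{proposition}\label{prop:tate}
The algebra $T_c$ is an acyclic closure of $\kk$ over $R$.
\end{proposition}

\begin{proof}
Since $\del T_c\subseteq T_c\m$, Lemma \ref{lem:criterion} reduces us to showing that $T_c$ resolves $\kk$. We prove $\HH(T_j)=\kk$ by induction on $j$. Multiplication identifies the complex $T_0$ with the tensor product of the complexes $\Ay{\kk[x_i]}{y_i}$, each of which has homology $\kk$. This settles $j=0$.

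Let $j\ge1$, and put $A=T_{j-1}$, $B=A/Af_j$, $z=z_j$ and $t=y_{n+j}$. Then $T_j=\bigoplus_mt^{(m)}B$. As $A$ is free over $Q/(f_1,\dots,f_{j-1})$, the sequence of complexes
\[
0\to A\xrightarrow{\;\cdot f_j\;}A\to B\to0
\]
is exact. The element $f_j$ kills $\HH(A)=\kk$, and the connecting map sends $\cls(z)$ to $\cls(1)$ because $\del z=f_j$ in $A$. Hence $\HH(B)$ has basis $\cls(1),\cls(z)$. In other words, $B/C$ is exact for $C=\kk\oplus\kk z\subseteq B$.

In $T_j$ we have $\del t^{(m)}=t^{(m-1)}z$ and $\del(t^{(m)}z)=0$. So $\bigoplus_mt^{(m)}C$ is a subcomplex with homology $\kk$. The quotient of $T_j$ by it is filtered by the exponent $m$, with subquotients isomorphic to shifts of $B/C$. That quotient is therefore exact, and $\HH(T_j)=\kk$.
\end{proof}

\begin{theorem}\label{thm:presentation}
The algebra $\Ext_R(\kk,\kk)$ has generators $\xi_1,\dots,\xi_n$ of cohomological degree $1$ and $\xi_{n+1},\dots,\xi_{n+c}$ of cohomological degree $2$, where $\xi_i$ has internal degree and color opposite to those of $y_i$. Its defining relations are
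\begin{align*}
[\xi_l,\xi_i]+\sum_{j=1}^c\alpha_{l,i,j}\,\xi_{n+j}&=0&&\text{for }l<i\le n,\\
\xi_i^2+\sum_{j=1}^c\alpha_{i,i,j}\,\xi_{n+j}&=0&&\text{for }i\le n,\\
[\xi_l,\xi_i]&=0&&\text{for }l<i\text{ and }i>n.
\end{align*}
The generators form a basis of $\pi(R)$, and so are primitive for the Hopf structure.
\end{theorem}

\begin{proof}
Define derivations of $T_c$ by
\[
\theta_i=D_i-\sum_{j=1}^c\sum_{h\le i}y_h\,a_{h,i,j}D_{n+j}\quad(i\le n),\qquad\theta_{n+j}=D_{n+j}.
\]
The derivation $[\del,\theta_{n+j}]$ vanishes on all variables, since $y_{n+j}$ occurs in no $\del y$. For $i\le n$, the derivation $[\del,\theta_i]$ vanishes on $y_1,\dots,y_n$, and
\[
[\del,\theta_i](y_{n+j})=\del\theta_i(y_{n+j})+\theta_i(z_j)=-\sum_{h\le i}x_ha_{h,i,j}+\sum_{h\le i}x_ha_{h,i,j}=0.
\]
Thus the $\theta_i$ form a family as in Proposition \ref{prop:dual}, and the classes $\xi_i=\cls(\theta_i)$ form a basis of $\pi(R)$. For $l,i\le n$, the composite $\theta_l\theta_i$ kills $y_1,\dots,y_n$, and
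\[
\theta_l\theta_i(y_{n+j})=\begin{cases}-a_{l,i,j}&\text{if }l\le i,\\0&\text{if }l>i.\end{cases}
\]
Formula \eqref{eq:expand} now gives the first two families of relations. The third holds because $\pi(R)$ vanishes in cohomological degrees above $2$. As in Remark \ref{rem:span}, these relations suffice to rewrite every word in terms of normal monomials. By Theorem \ref{thm:main} those monomials form a basis of $\Ext_R(\kk,\kk)$, so there are no further relations.
\end{proof}

\begin{remark}\label{rem:scalar}
In \cite{FM} the relations of $R$ are expanded as $f_j=\sum_{h\le i}a'_{h,i,j}x_hx_i$, with the two variables in the order opposite to \eqref{eq:f}. In that notation $\alpha_{l,i,j}=q_{l,i}\,\epsilon(a'_{l,i,j})$. The factor $q_{l,i}$ does not appear in Theorems 9.1 and 10.7 of the February 2019 version, but it is needed.

For example, let $q_{1,3}=q_{2,4}=1$, let $q_{a,b}=q$ for $a\in\{1,3\}$ and $b\in\{2,4\}$, and take $f_1=(x_1+x_3)(x_2+x_4)$. Theorem \ref{thm:presentation} gives $[\xi_a,\xi_b]=-q\xi_5$ for all four pairs $(a,b)$. This pairing has rank one, as it must for a product of two linear forms. Without the factor, its matrix would be $-\left(\begin{smallmatrix}1&1\\q^2&1\end{smallmatrix}\right)$, which has rank two when $q^2\neq1$.
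\end{remark}

\begin{corollary}\label{cor:noeth}
The algebra $\Ext_R(\kk,\kk)$ is left and right noetherian, it is generated in cohomological degrees $1$ and $2$, and
\[
\sum_{d\ge0}\dim_\kk\Ext^d_R(\kk,\kk)\,t^d=\frac{(1+t)^n}{(1-t^2)^c}.
\]
\end{corollary}

\begin{proof}
The normal monomials on $\xi_1,\dots,\xi_{n+c}$ form a basis, which gives the last two assertions. The elements $\xi_{n+1},\dots,\xi_{n+c}$ skew commute with all the generators, and they generate a skew polynomial ring. Over this noetherian subring, the Ext algebra is generated on either side by the $2^n$ normal monomials on $\xi_1,\dots,\xi_n$.
\end{proof}

\begin{remark}\label{rem:linear}
Every skew complete intersection has a presentation with all $f_j$ in $(x_1,\dots,x_n)^2$, so all of them have noetherian Ext algebras. Indeed, if $f_j$ has internal degree $d_j$, then the sequence is regular exactly when the Hilbert series of $R$ is that of $Q$ times $\prod_j(1-t^{d_j})$. Regularity is thus independent of the order of the $f_j$. If some $f_j$ has a nonzero linear term in $x_i$, then $Q/(f_j)$ is the skew polynomial ring on the remaining variables. We may therefore move $f_j$ to the front, remove it together with $x_i$, and repeat.
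\end{remark}

\begin{thebibliography}{99}

\bibitem{An}
M.~Andr\'e, \emph{Hopf algebras with divided powers}, J. Algebra \textbf{18} (1971), 19--50.

\bibitem{AS}
N.~Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, New directions in Hopf algebras, Math. Sci. Res. Inst. Publ., vol.~43, Cambridge Univ. Press, 2002, pp.~1--68.

\bibitem{IFR}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra (Bellaterra, 1996), Progr. Math., vol.~166, Birkh\"auser, 1998, pp.~1--118.

\bibitem{BO}
P.~A. Bergh and S.~Oppermann, \emph{Cohomology of twisted tensor products}, J. Algebra \textbf{320} (2008), 3327--3338.

\bibitem{CL}
A.~Caradot and Z.~Lin, \emph{Differential graded algebras with divided powers and homotopy Lie algebras}, arXiv:2511.22614.

\bibitem{FM}
L.~Ferraro and W.~F. Moore, \emph{Differential graded algebra over quotients of skew polynomial rings by normal elements}, arXiv:1902.06607. Numbering refers to the February 2019 version.

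\bibitem{FMP}
L.~Ferraro, W.~F. Moore, and J.~Pollitz, \emph{Support varieties over skew complete intersections via derived braided Hochschild cohomology}, arXiv:2101.12287.

\bibitem{Gul}
T.~H. Gulliksen, \emph{A proof of the existence of minimal $R$-algebra resolutions}, Acta Math. \textbf{120} (1968), 53--58.

\bibitem{KKZ1}
E.~Kirkman, J.~Kuzmanovich, and J.~J. Zhang, \emph{Shephard--Todd--Chevalley theorem for skew polynomial rings}, Algebr. Represent. Theory \textbf{13} (2010), 127--158.

\bibitem{KKZ2}
E.~Kirkman, J.~Kuzmanovich, and J.~J. Zhang, \emph{Noncommutative complete intersections}, J. Algebra \textbf{429} (2015), 253--286.

\bibitem{MM}
J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{Scheu}
M.~Scheunert, \emph{Generalized Lie algebras}, J. Math. Phys. \textbf{20} (1979), 712--720.

\bibitem{Scho}
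C.~Schoeller, \emph{Homologie des anneaux locaux noeth\'eriens}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{265} (1967), A768--A771.

\bibitem{Sjo}
G.~Sj\"odin, \emph{A set of generators for $\mathrm{Ext}_R(k,k)$}, Math. Scand. \textbf{38} (1976), 199--210.

\bibitem{Sjo2}
G.~Sj\"odin, \emph{Hopf algebras and derivations}, J. Algebra \textbf{64} (1980), 218--229.

\bibitem{Tate}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
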